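\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\JJ}{\mathbb J}
\newcommand{\hJ}{\widehat{\mathbb J}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\grad}{grad}

\title[The type stratification of a generalized K\"ahler manifold]
{The type stratification of a generalized K\"ahler manifold:\\
dimension bounds, existence of strata, and splitting}
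\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A generalized K\"ahler manifold is stratified by the sets $M^{(k,l)}$ on which $J_++J_-$ and $J_+-J_-$ have kernels of complex dimensions $k$ and $l$. Gindi bounded their codimension by $\binom k2+\binom l2$ and deduced that certain strata are absent from certain threefolds. We show that the stratification is locally the product of the rank stratifications of two holomorphic Poisson structures, even when the torsion is not closed, and that every pair of Poisson germs occurs. This gives a better bound, which is sharp whenever $k,l\neq4$. On a compact manifold with exact torsion, we prove that $M^{(k,l)}$ is nonempty as soon as the values $k$ and $l$ occur separately. If $(M,J_+)$ is compact and admits a K\"ahler metric, the two factors come from a global splitting of the tangent bundle into holomorphic foliations. In particular, every generalized K\"ahler structure on complex projective space is of symplectic type.
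\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a connected Riemannian manifold of real dimension $2m$ with Levi-Civita connection $\nabla$. Let $J_\pm$ be integrable orthogonal complex structures, and put $\omega_\pm=g(J_\pm\cdot,\cdot)$. We call $(M,g,J_+,J_-)$ \emph{weakly generalized K\"ahler} if there is a real $3$-form $H$ with
\begin{equation}\label{eq:def}
\nabla^\pm J_\pm=0,\qquad \nabla^\pm=\nabla\pm\tfrac12g^{-1}H .
\end{equation}
Equivalently, $H=-d^c_+\omega_+=d^c_-\omega_-$, where $d^c=i(\db-\partial)$. The structure is \emph{generalized K\"ahler} (``bihermitian'' in \cite{Gi}) if in addition $dH=0$. Holomorphic notions refer to $J_+$, and dimensions are complex, unless stated otherwise.

Put $Q_\pm=J_+\pm J_-$ and define two functions on $M$ by
\[
a=\tfrac12\dim_\R\ker Q_+,\qquad b=\tfrac12\dim_\R\ker Q_- .
\]
Following \cite{Gi}, set
\[
M^{(k,*)}=\{a=k\},\qquad M^{(*,l)}=\{b=l\},\qquad M^{(k,l)}=M^{(k,*)}\cap M^{(*,l)} .
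\]
The bivectors $\lambda_\pm=Q_\pm g^{-1}$ are real Poisson structures \cite{LZ}. The commutator $[J_+,J_-]$ defines a holomorphic Poisson structure $\sigma$ of corank $a+b$ \cite{Hi}; its zero set is denoted $M_0$. The structure is \emph{of symplectic type} if $a\equiv0$ or $b\equiv0$. Replacing $J_-$ by $-J_-$ preserves \eqref{eq:def} and exchanges $a$ with $b$.

\subsection*{Previous results}
Using holomorphic twistor spaces, which require $dH=0$, Gindi proved that the sets $\{a\ge k\}$ and $\{b\ge l\}$ are analytic and that every component of $M^{(k,l)}$ satisfies
\begin{equation}\label{eq:gindi}
\codim M^{(k,l)}\le \tbinom k2+\tbinom l2
\end{equation}
\cite[Proposition 8.1, Theorem 8.7]{Gi}. He also noted the bound $k+l$ given by symplectic leaves, which drops to $k$ when $l=1$ \cite[Proposition 8.10, Remark 8.11]{Gi}. He asked which strata exist, and proved that if $m=3$ and $\dim M_0\le1$, then $M^{(2,1)}$ and $M^{(1,2)}$ are empty, so that $M_0=M^{(3,0)}$ or $M_0=M^{(0,3)}$. He applied this to a class of structures on $\CP^3$ \cite[Theorems 8.13, 8.14, Proposition 8.15]{Gi}.

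The other relevant results that I know of are the following.
\begin{itemize}
\item A single generalized complex structure is locally equivalent to the product of a symplectic structure and a holomorphic Poisson structure (Abouzaid--Boyarchenko \cite{AB}, Bailey \cite{Ba}). When $dH=0$, this describes $a$ and $b$ separately, each in its own smooth chart.
\item A generalized K\"ahler structure determines two complementary holomorphic Dirac structures, whose singular foliations are transverse (Gualtieri \cite{GuGK}; see also \cite{AGJ}).
\item On a compact surface with even first Betti number, one cannot have $J_+=J_-$ at one point and $J_+=-J_-$ at another (Apostolov--Gauduchon--Grantcharov \cite{AGG}).
\item If $[J_+,J_-]\equiv0$, the tangent bundle is a sum of two holomorphic foliations (Apostolov--Gualtieri \cite{AG}).
\end{itemize}

\subsection*{New results}
Let $\gamma(k)$ be the largest codimension at $0$ of the zero set of a holomorphic Poisson germ on $(\C^k,0)$ vanishing at $0$. We will check that
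\begin{equation}\label{eq:gamma}
\gamma(k)=\min\{k,\tbinom k2\}\quad(k\ne4),\qquad \gamma(4)\in\{3,4\}.
\end{equation}

\begin{mainthm}[Local structure and dimension bounds]\label{A}
Let $M$ be weakly generalized K\"ahler.
\begin{enumerate}
\item The sets $\{a\ge k\}$ and $\{b\ge l\}$ are closed analytic subsets.
\item Every point of $M^{(k,l)}$ is the centre of holomorphic coordinates $(u,v,w)\in\C^k\times\C^l\times\C^{m-k-l}$ in which
\[
a=\corank\pi_+(u),\qquad b=\corank\pi_-(v).
\]
Here $\pi_+$ and $\pi_-$ are holomorphic Poisson germs on $\C^k$ and $\C^l$ vanishing at the origin.
\item The irreducible components of $M^{(k,*)}$, $M^{(*,l)}$ and $M^{(k,l)}$ have codimension at most $\gamma(k)$, $\gamma(l)$ and $\gamma(k)+\gamma(l)$ respectively. In particular
\begin{equation}\label{eq:new}
\codim M^{(k,l)}\le\min\{k,\tbinom k2\}+\min\{l,\tbinom l2\}.
\end{equation}
\item Conversely, let $m-k-l$ be even and nonnegative, as it must be if $M^{(k,l)}\neq\emptyset$. Then every pair $\pi_\pm$ occurs in \textup{(2)} for some generalized K\"ahler germ, so the bound $\gamma(k)+\gamma(l)$ is optimal. If $k,l\ne4$, equality in \eqref{eq:new} is attained by a component of a stratum of a compact generalized K\"ahler manifold.
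\end{enumerate}
\end{mainthm}

The bound \eqref{eq:new} does not need $dH=0$. It is at least as strong as each of Gindi's bounds. It is strictly stronger than all of them when one index is $2$ and the other is at least $4$.

The next two theorems are global. The first settles which joint strata exist, given the separate ranges of $a$ and $b$, under a purely topological hypothesis. It extends the surface result of \cite{AGG} to all dimensions and all strata.

\begin{mainthm}[Existence of strata]\label{B}
Let $M$ be compact and generalized K\"ahler, with $[H]=0$ in $H^3(M,\R)$.
\begin{enumerate}
\item Let $Z_+$ and $Z_-$ be nonempty closed analytic subsets such that $Z_\pm$ is a union of symplectic leaves of $\lambda_\pm$. Then $Z_+\cap Z_-\ne\emptyset$.
\item $M^{(k,l)}\neq\emptyset$ if and only if $M^{(k,*)}\ne\emptyset$ and $M^{(*,l)}\ne\emptyset$.
\end{enumerate}
Consequently $\max a+\max b\le m$, and the locus where $\sigma$ has minimal rank is the single stratum $M^{(\max a,\max b)}$. If $J_+=\pm J_-$ at one point, then $J_+\pm J_-$ is invertible everywhere.
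\end{mainthm}

Write $\cT=T^{1,0}M$. The form $\partial\omega_+$ is closed when $dH=0$. Consider the condition
\begin{equation}\tag{$*$}
\partial\omega_+\ \text{is $\db$-exact}.
\end{equation}
It holds automatically if the compact manifold $(M,J_+)$ admits a K\"ahler metric, or satisfies the $\partial\db$-lemma, or has $h^{2,1}=0$.

\begin{mainthm}[Splitting]\label{C}
Let $M$ be compact and generalized K\"ahler, and assume $(*)$. Then $\cT=\cT'\oplus\cT''$ for integrable holomorphic subbundles $\cT',\cT''$, one of which may be zero, such that:
\begin{enumerate}
\item $\sigma=\sigma'+\sigma''$ with $\sigma'\in H^0(\wedge^2\cT')$ and $\sigma''\in H^0(\wedge^2\cT'')$, and this is a product of Poisson structures in local product coordinates;
\item $a$ is the corank of $\sigma'$ in $\cT'$, and $b$ is the corank of $\sigma''$ in $\cT''$.
\end{enumerate}
\end{mainthm}

Unlike the splitting in \cite{AG}, this does not require $J_+$ and $J_-$ to commute.

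\begin{maincor}\label{D}
Let $M$ be compact and generalized K\"ahler.
\begin{enumerate}
\item If $(M,J_+)$ admits a K\"ahler metric and $h^{1,1}=1$, the structure is of symplectic type. Thus $M^{(k,l)}=\emptyset$ whenever $k,l>0$.
\item If $(M,J_+)$ is projective and rationally connected, for example Fano, then $(M,J_+,\sigma)$ is a product $(X',\sigma')\times(X'',\sigma'')$ of Poisson manifolds, and
\[
M^{(k,l)}=\{\corank\sigma'=k\}\times\{\corank\sigma''=l\}.
\]
On a Fano manifold, every stratification of this form comes from a generalized K\"ahler structure.
\item If $m=3$, $[H]=0$, and some irreducible component of $M_0$ has dimension at most $1$, then $M_0=M^{(3,0)}$ or $M_0=M^{(0,3)}$, and the structure is of symplectic type.
\end{enumerate}
\end{maincor}

Part (1) extends Gindi's result on $\CP^3$ to every generalized K\"ahler structure with $(M,J_+)=\CP^m$, for every $m$, with no assumption on $M_0$.

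I do not determine $\gamma(4)$. It equals $4$ exactly when some Poisson germ on $\C^4$ has an isolated zero. For germs of generic rank two this is Problem 1 of Cerveau and Lins Neto \cite{CL}. Also, $(*)$ implies $[H]=0$ (Lemma \ref{closed}), but I do not know whether the converse holds.

\section{The three Poisson structures}

The facts in this section are known \cite{LZ,Hi}, and their independence of $dH=0$ is remarked on in \cite{Gi}. We include short proofs. Let $M$ be weakly generalized K\"ahler and put $D_\pm=\im Q_\pm$.

\begin{lemma}\label{linear}
At each point, $\ker Q_\pm$ and $D_\pm$ are invariant under both $J_+$ and $J_-$. Moreover
\[
D_++D_-=TM,\qquad D_+\cap D_-=\im[J_+,J_-].
\]
The spaces $D_+$, $D_-$ and $D_+\cap D_-$ have complex dimensions $m-a$, $m-b$ and $m-a-b$.
\end{lemma}

\begin{proof}
Invariance follows from $J_+Q_\pm=\pm Q_\pm J_-$ and $J_-Q_\pm=\pm Q_\pm J_+$. We also have
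\[
Q_+^2+Q_-^2=-4,\qquad Q_-Q_+=-Q_+Q_-=[J_+,J_-].
\]
Writing $X=-\frac14(Q_-^2X+Q_+^2X)$ gives $\ker[J_+,J_-]=\ker Q_+\oplus\ker Q_-$. All three operators are skew, so the rest follows by taking orthogonal complements.
\end{proof}

\begin{lemma}\label{poisson}
The bivectors $\lambda_\pm(df,dh)=g(Q_\pm\grad f,\grad h)$ are Poisson. The formula $\sigma(df,dh)=\lambda_+(df,dh)$, for local holomorphic functions $f,h$, defines a holomorphic Poisson structure with image $(D_+\cap D_-)^{1,0}$.
\end{lemma}

\begin{proof}
Since $J_\pm$ is integrable and $\nabla^\pm$-parallel, the torsion $H$ has type $(2,1)+(1,2)$ for both complex structures. Equivalently,
\[
\sum_{\rm cyc}H(J_\pm X,J_\pm Y,Z)=H(X,Y,Z).
\]
By \eqref{eq:def},
\[
g((\nabla_XQ_+)Y,Z)=-\tfrac12\big(H(X,Q_-Y,Z)+H(X,Y,Q_-Z)\big).
\]
Therefore
\begin{align*}
\sum_{\rm cyc}g((\nabla_{Q_+X}Q_+)Y,Z)
&=-\tfrac12\sum_{\rm cyc}\big(H(Q_+X,Q_-Y,Z)+H(Q_-X,Q_+Y,Z)\big)\\
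&=-\sum_{\rm cyc}\big(H(J_+X,J_+Y,Z)-H(J_-X,J_-Y,Z)\big)=0 .
\end{align*}
This is the Jacobi identity for $\lambda_+$. Replacing $J_-$ by $-J_-$ gives it for $\lambda_-$.

Let $f,h$ be holomorphic. Then $U=\grad f$ and $V=\grad h$ lie in the isotropic bundle $T^{0,1}M$, so $\lambda_+(df,dh)=g(J_-U,V)$. For $W\in T^{0,1}M$ and any $Y$, symmetry of the Hessian gives
\[
g(\nabla^-_WU,Y)=g(\nabla^+_YU,W).
\]
The right side vanishes because $\nabla^+$ preserves $T^{0,1}M$. Thus $\nabla^-_WU=0$, and likewise $\nabla^-_WV=0$. Since $\nabla^-$ preserves $g$ and $J_-$, the function $g(J_-U,V)$ is holomorphic. So $\sigma$ is holomorphic, and it inherits the Jacobi identity from $\lambda_+$.

Finally, $g([J_+,J_-]U,V)=2i\,\sigma(df,dh)$, and $[J_+,J_-]$ anticommutes with $J_+$. Together with Lemma \ref{linear}, this identifies the image of $\sigma$.
\end{proof}

The last formula shows that $\sigma$ is Hitchin's Poisson structure up to a constant factor.

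\section{Proof of Theorem \ref{A}}

\subsection*{Part (1)}
The set $R_s=\{a+b\ge s\}=\{\corank\sigma\ge s\}$ is analytic. The functions $a$ and $b$ are upper semicontinuous and have constant sum on $R_s\setminus R_{s+1}$, so they are locally constant there.

Let $C$ be an irreducible component of some $R_s$ that is not contained in $R_{s+1}$. Then $C\setminus R_{s+1}$ is connected and dense in $C$, so $a$ has a constant value $a_C$ on it. The sets $C\setminus R_{s+1}$ cover $M$. Since $\{a\ge k\}$ is closed, it is the union of those $C$ with $a_C\ge k$. This union is locally finite, hence analytic. The same argument applies to $b$.

\subsection*{Part (2)}
The Hamiltonian flows of $\lambda_+$ preserve $a$, but they need not be holomorphic. The next lemma deals with this. The idea of passing from smooth to holomorphic product structures through Taylor series goes back to Ephraim \cite{Ep}.

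\begin{lemma}\label{replace}
Let $Z_1,\dots,Z_r$ be germs of analytic sets at $0\in\C^m$. Let $X$ be a smooth real vector field whose local flow preserves each $Z_j$. Then there is a holomorphic vector field $W$ near $0$, with $W(0)=X^{1,0}(0)$, whose local flow preserves each $Z_j$.
\end{lemma}

\begin{proof}
Let $\cO$ and $\widehat\cO$ be the rings of convergent and formal power series in $z$. Let $I_j\subset\cO$ be the radical ideal of $Z_j$. Write $X^{1,0}=\sum X^\nu\partial_{z_\nu}$, let $\widehat X^\nu(z,\bar z)$ be the Taylor series of $X^\nu$, and put
\[
\widehat W=\sum\widehat X^\nu(z,0)\,\partial_{z_\nu}.
\]

We claim that $\widehat Wf\in I_j\widehat\cO$ for $f\in I_j$. The smooth function $Xf$ vanishes on $Z_j$. Let $c:(\C,0)\to(Z_j,0)$ be a holomorphic arc. Expanding $(Xf)(c(t))=0$ in $t,\bar t$ and setting $\bar t=0$ gives $(\widehat Wf)\circ c=0$. By Artin's approximation theorem \cite{Ar}, every formal arc in $Z_j$ agrees to arbitrarily high order with a convergent one. Hence $\widehat Wf$ vanishes on every formal arc in $Z_j$.

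The ring $\widehat\cO/I_j\widehat\cO$ is reduced, being the completion of a reduced analytic algebra. Every nonzero element $\phi$ of it is nonzero on some formal arc. This is clear if $\phi$ is a unit. Otherwise, a prime maximal among those not containing $\phi$ has a one-dimensional quotient, whose normalization is $\C[[t]]$. The claim follows.

Choose generators $f_{j\mu}$ of $I_j$ and consider the $\cO$-linear map
\[
\Phi:\cO^m\to\bigoplus_{j,\mu}\cO/I_j,\qquad W\mapsto(Wf_{j\mu}).
\]
Completion is exact on finitely generated modules. So the claim gives $\widehat W=\sum\widehat c_\alpha W_\alpha$ with $W_\alpha\in\ker\Phi$ and $\widehat c_\alpha\in\widehat\cO$. The field $W=\sum\widehat c_\alpha(0)W_\alpha$ has the required value at $0$. It preserves each $I_j$, so its flow preserves each $Z_j$.
\end{proof}

Fix $x\in M^{(k,l)}$, and let $S$ be a small piece of the symplectic leaf of $\lambda_-$ through $x$. Its tangent spaces are the spaces $D_-$. So $S$ is a complex submanifold of dimension $m-l$, on which $b\equiv l$. By Lemma \ref{poisson}, $\sigma$ is tangent to $S$, and the corank of $\sigma|_S$ is
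\[
(m-l)-(m-a-l)=a .
\]
The holomorphic form of Weinstein's splitting theorem \cite{We} writes $(S,\sigma|_S)$ near $x$ as the product of a symplectic manifold and a Poisson manifold $(N_+,\pi_+)$ with $\pi_+(x)=0$. Viewing $N_+$ as a submanifold through $x$, we have
\[
\dim N_+=k,\qquad a|_{N_+}=\corank\pi_+,\qquad D_-(x)=(D_+\cap D_-)(x)\oplus T_xN_+ .
\]
By Lemma \ref{linear}, $T_xM=D_+(x)\oplus T_xN_+$.

The Hamiltonian vector fields of $\lambda_+$ span $D_+(x)$, and their flows preserve the analytic sets $\{a\ge j\}$. Lemma \ref{replace} gives holomorphic vector fields $W_1,\dots,W_{m-k}$ whose values at $x$ form a basis of $D_+(x)^{1,0}$ and whose flows $\varphi_j^t$ preserve $a$. The map
\[
\C^{m-k}\times N_+\to M,\qquad (t,y)\mapsto\varphi_1^{t_1}\circ\dots\circ\varphi_{m-k}^{t_{m-k}}(y),
\]
is a local biholomorphism at $(0,x)$. Its inverse, followed by projection, is a holomorphic germ $p_+:M\to N_+$ with
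\[
a=(\corank\pi_+)\circ p_+,\qquad \ker d_xp_+=D_+(x).
\]
Exchanging the signs gives $p_-:M\to N_-$ with $b=(\corank\pi_-)\circ p_-$ and $\ker d_xp_-=D_-(x)$. Since $D_++D_-=TM$, the map $(p_+,p_-)$ is a submersion at $x$. Completing it to a coordinate system proves (2).

\subsection*{Part (3) and the values of $\gamma$}
In the coordinates of (2) we have $M^{(k,*)}=\{\pi_+(u)=0\}$, $M^{(*,l)}=\{\pi_-(v)=0\}$ and
\[
M^{(k,l)}=\{\pi_+=0\}\times\{\pi_-=0\}\times\C^{m-k-l}.
\]
Apply this at a point lying on only one irreducible component of the set in question. This gives the bounds in terms of $\gamma$.

A bivector on $\C^k$ has $\binom k2$ coefficients, so $\gamma(k)\le\min\{k,\binom k2\}$. For lower bounds, use the linear Poisson structure on the dual of a $k$-dimensional Lie algebra $\mathfrak g$. Its zero set is the annihilator of $[\mathfrak g,\mathfrak g]$.
\begin{itemize}
\item For $k=2$, the nonabelian algebra gives codimension $1$.
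\item For $k=3$ and $k=4$, the algebras $\mathfrak{sl}_2$ and $\mathfrak{sl}_2\oplus\C$ give codimension $3$.
\item For $k\ge5$, take $\mathfrak{sl}_2\ltimes V$ with $V$ irreducible of dimension $k-3$. This algebra is perfect, so the codimension is $k$.
\end{itemize}
This proves \eqref{eq:gamma} and \eqref{eq:new}.

\subsection*{Part (4)}
We use a construction of Gualtieri (\cite{GuB}; see also \cite[\S4.2]{GuH}).

\begin{quote}
Let $\pi$ be a holomorphic Poisson structure on a Fano manifold, or on a germ $(\C^k,0)$. Then there is a generalized K\"ahler structure of symplectic type for which $J_+$ is the given complex structure and $\sigma$ is a nonzero constant multiple of $\pi$.
\end{quote}

For a germ, the construction is applied to the Hamiltonian flow of a local K\"ahler potential. Since $a+b=\corank\sigma$, we can choose the sign of $J_-$ to obtain either $(a,b)=(\corank\pi,0)$ or $(a,b)=(0,\corank\pi)$.

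Take the product of the first structure for $\pi_+$, the second structure for $\pi_-$, and a flat hyperk\"ahler torus of complex dimension $m-k-l$ with $J_+J_-=-J_-J_+$. The torus has $a=b=0$, and $a,b$ are additive under products. This realizes the pair $\pi_\pm$.

A linear Poisson structure on $\C^k$ extends to $\CP^k$, because the vector fields $\partial_i$ and $z_j\partial_i$ extend. So the Lie algebras above give compact examples on $\CP^k\times\CP^l\times(\text{torus})$, with a component attaining equality in \eqref{eq:new} when $k,l\ne4$. \qed

\section{Generalized K\"ahler Hodge theory}

From now on $M$ is compact and $dH=0$. The bundle $TM\oplus T^*M$ carries its natural split pairing and acts on forms by $(X+\xi)\cdot\rho=\iota_X\rho+\xi\wedge\rho$. With our sign for $H$, the twisted differential and its derived bracket are
\[
d_H=d-H\wedge,\qquad [X+\xi,Y+\eta]_H=[X,Y]+\mathcal L_X\eta-\iota_Yd\xi+\iota_Y\iota_XH .
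\]
Identify $C_\pm=\{X\pm gX\}$ with $TM$ by projection. Let $\JJ_\pm$ act as $J_+$ on $C_+$ and as $\mp J_-$ on $C_-$. In particular
\begin{equation}\label{eq:cov}
\JJ_\pm(gX)=\tfrac12\big(Q_\pm X+gQ_\mp X\big).
\end{equation}
These are the two commuting generalized complex structures of $M$. Their eigenbundles are maximal isotropic and closed under $[\,,]_H$; see \cite{GuGK} or \cite[\S1]{AGJ}, where the $3$-form is our $-H$.

Let $\hJ_\pm$ be the action of $\JJ_\pm\in\mathfrak{so}(TM\oplus T^*M)$ on forms through the spin representation. The complex forms split orthogonally into joint eigenbundles $U_{p,q}$, on which $(\hJ_+,\hJ_-)=(ip,iq)$. We use the following results of Gualtieri \cite[\S\S1, 3, 4]{GuHo}.

\begin{enumerate}
\item[(H1)] Let $\tau\mapsto\tau^\top$ reverse the order of wedge products. The Mukai pairing $\langle\rho,\tau\rangle=\int_M\rho\wedge\tau^\top$ descends to $d_H$-cohomology. It is invariant under $e^{t\hJ_\pm}$, and under $e^B\wedge$ for any $2$-form $B$. If $\star$ is the Clifford product of an oriented orthonormal basis of $C_+$, then $\langle\rho,\star\rho\rangle=\pm\|\rho\|^2_{L^2}$ for real $\rho$.
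\item[(H2)] Every $d_H$-cohomology class has a unique representative that is harmonic for $\Delta=d_Hd_H^*+d_H^*d_H$. The operator $\Delta$ preserves the sections of each $U_{p,q}$.
\item[(H3)] We have $d_H=\delta_++\bar\delta_++\delta_-+\bar\delta_-$, with bidegrees $(-1,-1)$, $(1,1)$, $(-1,1)$ and $(1,-1)$ respectively. The adjoint of $\bar\delta_+$ is $\delta_+$ up to sign, and $\Delta=4\Delta_{\bar\delta_+}$.
\end{enumerate}

By (H2), $\hJ_\pm$ acts on $d_H$-cohomology through harmonic representatives. Harmonic projection commutes with $\hJ_\pm$. Hence the class of any $d_H$-closed eigenform of $\hJ_+$ is an eigenvector with the same eigenvalue, and likewise for $\hJ_-$.

\section{Proof of Theorem \ref{B}}

The idea is that $\hJ_\pm$ preserves the space of cohomology classes supported on a $\lambda_\pm$-invariant submanifold, while the two operators together generate the Hodge star.

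\begin{lemma}\label{smooth}
A nonempty closed analytic union $Z$ of symplectic leaves of $\lambda_+$ contains a nonempty compact connected complex submanifold $Y$ with $D_+|_Y\subset TY$.
\end{lemma}

\begin{proof}
Suppose that $Z$ is a $C^\infty$ submanifold near a point. Its tangent spaces are complex on the dense regular locus, hence everywhere by continuity, so the point is regular. It follows that any diffeomorphism preserving $Z$ preserves $\operatorname{Sing}Z$.

Applied to Hamiltonian flows, this shows that $\operatorname{Sing}Z$ is again a closed analytic union of leaves. Take a connected component of the last nonempty set in the sequence $Z\supset\operatorname{Sing}Z\supset\operatorname{Sing}\operatorname{Sing}Z\supset\cdots$.
\end{proof}

It is known that such submanifolds inherit generalized K\"ahler structures; compare \cite{Go,LD}. We also need compatibility with the action on cohomology.

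\begin{lemma}\label{restrict}
Let $j:Y\hookrightarrow M$ be a compact complex submanifold with $D_+|_Y\subset TY$. Then $Y$ is generalized K\"ahler with $3$-form $j^*H$, and the restriction map on twisted cohomology intertwines $\hJ_+$ with $\hJ_+^{\,Y}$.
\end{lemma}

\begin{proof}
The endomorphism $J_-=Q_+-J_+$ preserves $TY$, so $Y$ is complex for both structures. The equations $H=-d^c_+\omega_+=d^c_-\omega_-$ and $dH=0$ therefore restrict to $Y$.

Let $\nu$ be the orthogonal complement of $TY$. It is invariant under $J_\pm$, and $\nu\subset D_+^\perp=\ker Q_+$, so $J_-=-J_+$ on $\nu$. Along $Y$ we thus have
\[
\JJ_+=\JJ_+^Y\oplus\JJ^\nu\quad\text{on}\quad(TY\oplus T^*Y)\oplus(\nu\oplus\nu^*),\qquad \JJ^\nu=J_+\oplus(-J_+^*).
\]
Since $J_+|_\nu$ is traceless, the spin action of $\JJ^\nu$ on $\wedge^\bullet\nu^*$ is a derivation of degree zero. In particular it kills $\wedge^0\nu^*$. Restriction of forms is the projection
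\[
\wedge^\bullet T^*Y\otimes\wedge^\bullet\nu^*\to\wedge^\bullet T^*Y\otimes\wedge^0\nu^* .
\]
Hence $j^*\hJ_+=\hJ^{\,Y}_+j^*$ on forms.

The twisted cohomology of $M$ is spanned by harmonic eigenforms of $\hJ_+$. These restrict to closed eigenforms on $Y$ with the same eigenvalues. The observation after (H3), applied to $Y$, completes the proof.
\end{proof}

Both lemmas also hold for $\lambda_-$, $D_-$ and $\hJ_-$, by replacing $J_-$ with $-J_-$.

\begin{proof}[Proof of Theorem \ref{B}]
(1) Suppose that $Z_+$ and $Z_-$ are disjoint. Lemma \ref{smooth} gives disjoint submanifolds $j_\pm:Y_\pm\hookrightarrow M$. In the twisted cohomology of $M$, let $V_\pm$ be the annihilator of $\ker j_\pm^*$ for the Mukai pairing. By Lemma \ref{restrict} and (H1), $V_\pm$ is invariant under $e^{t\hJ_\pm}$.

Write $H=dB$ with $B$ real. Multiplication by $e^{-B}$ identifies twisted cohomology with de Rham cohomology, on $M$ and on $Y_\pm$. It respects restriction and the Mukai pairing. In de Rham cohomology $\ker j_\pm^*$ is a graded subspace, so its Mukai annihilator equals its annihilator for the Poincar\'e pairing. By Poincar\'e duality, $V_\pm$ is thus identified with the image of the Gysin map $H^\bullet(Y_\pm)\to H^\bullet(M)$. This has two consequences.
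\begin{itemize}
\item Classes in $V_\pm$ have representatives supported in arbitrarily small neighbourhoods of $Y_\pm$. Hence $\langle V_+,V_-\rangle=0$.
\item Both $V_+$ and $V_-$ contain the nonzero real class of a top-degree form of integral $1$.
\end{itemize}
Let $\rho\neq0$ be the harmonic representative of this class. It is real, and
\[
0=\big\langle e^{-\frac\pi2\hJ_+}\rho,\;e^{\frac\pi2\hJ_-}\rho\big\rangle
=\big\langle\rho,\;e^{\frac\pi2(\hJ_++\hJ_-)}\rho\big\rangle .
\]
Now $\JJ_++\JJ_-$ is $2J_+$ on $C_+$ and $0$ on $C_-$. So $e^{\frac\pi2(\hJ_++\hJ_-)}$ is a spin lift of the map that is $-1$ on $C_+$ and $+1$ on $C_-$. The two lifts of this map are $\pm\star$. By (H1), the right side above is $\pm\|\rho\|_{L^2}^2\ne0$, a contradiction.

(2) Suppose that $M^{(k,*)}$ and $M^{(*,l)}$ are nonempty. By Theorem \ref{A}(1), each is a difference of closed analytic sets, so its closure is analytic. These closures are invariant under the Hamiltonian flows of $\lambda_+$ and $\lambda_-$ respectively. By (1) they have a common point $x$.

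Take the coordinates of Theorem \ref{A}(2) on a polydisc centred at $x$. The polydisc contains a point $(u_1,v_1,w_1)$ with $a=k$ and a point $(u_2,v_2,w_2)$ with $b=l$. Then $(u_1,v_2,0)\in M^{(k,l)}$. The converse implication is trivial.

Finally, (2) shows that $M^{(\max a,\max b)}$ is nonempty. Since $a+b=\corank\sigma\le m$, we get $\max a+\max b\le m$, and this stratum is the locus of minimal rank of $\sigma$. If $J_+=J_-$ at some point, then $\max b=m$, so $a\equiv0$. The case $J_+=-J_-$ is symmetric.
\end{proof}

\begin{remark}
The hypothesis $[H]=0$ cannot be dropped. Consider the Hopf surface $\mathbb H^*/\langle2\rangle$ with its bi-invariant metric. Let $J_\pm$ be the left- and right-invariant extensions of left multiplication by $i$ on the Lie algebra $\mathbb H$. This is a standard generalized K\"ahler structure \cite{GuGK}. It has $J_+=J_-$ at the quaternion $1$ and $J_+=-J_-$ at the quaternion $j$. So $\max a+\max b=4$, while $m=2$.
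\end{remark}

\section{Proofs of Theorem \ref{C} and Corollary \ref{D}}

Assume $(*)$. Choose a $(2,0)$-form $\beta$ with $\db\beta=-2i\partial\omega_+$, and put
\[
F=i\omega_++\beta,\qquad \ell=\{W+gW:W\in T^{0,1}M\}.
\]
Note that $\iota_WF=gW$ for $W\in T^{0,1}M$. The following lemma is in the spirit of Cavalcanti's comparison of twisted and Dolbeault cohomology \cite{Ca}.

\begin{lemma}\label{closed}
For every such choice of $\beta$, we have $dF=-H$.
\end{lemma}

\begin{proof}
Since $H=i(\partial-\db)\omega_+$, we have $dF+H=\partial\beta$. So $\rho=e^{-F}$ satisfies $d_H\rho=-\partial\beta\wedge\rho$. For $W\in T^{0,1}M$ and any form $\phi$,
\[
(W+gW)\cdot(e^{-F}\wedge\phi)=e^{-F}\wedge\iota_W\phi .
\]
Hence $\ell$ annihilates both $\rho$ and $d_H\rho$.

The operator $\hJ_++\hJ_-$ is the spin action of $2J_+$ on $C_+$. It is a constant multiple of $\sum_s(e_s\bar e_s-\bar e_se_s)$, where $(e_s)$ is a unitary basis of $\ell$. By the Clifford relations it acts by one fixed scalar on all forms annihilated by $\ell$. So all components of $\rho$ and $d_H\rho$ have the same value of $p+q$.

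By the bidegrees in (H3), $\delta_+\rho=\bar\delta_+\rho=0$. The identities in (H3) then give $\Delta\rho=0$. Thus $d_H\rho=0$, and $\partial\beta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
\emph{Step 1: two Dirac structures in $\cT\oplus\cT^*$.}
This step is Gualtieri's holomorphic reduction \cite{GuGK}, written in the trivialization given by $F$.

Let $L_\pm$ be the $(-i)$-eigenbundle of $\JJ_\pm$. From the definition of $\JJ_\pm$,
\[
L_+\cap L_-=\ell,\qquad L_++L_-=\ell\oplus(C_-\otimes\C)=\ell^\perp .
\]
The orthogonal map $e^{-F}:X+\xi\mapsto X+\xi-\iota_XF$ sends $\ell$ to $T^{0,1}M$, and therefore sends $\ell^\perp$ to $T^{0,1}M\oplus\cT\oplus\cT^*$. Hence
\[
e^{-F}L_\pm=T^{0,1}M\oplus\cA_\pm,\qquad \cT\oplus\cT^*=\cA_+\oplus\cA_-,
\]
with $\cA_\pm$ maximal isotropic.

Since $dF=-H$, the map $e^{-F}$ carries $[\,,]_H$ to the untwisted bracket. Modulo $T^{0,1}M$, the untwisted bracket of a $(0,1)$-vector field $W$ with a section $s$ of $\cT\oplus\cT^*$ is $\db_Ws$. So the $\cA_\pm$ are holomorphic subbundles. Their local holomorphic sections are closed under the untwisted bracket.

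A covector in $\cT^*$ has the form $gU$ with $U\in T^{0,1}M$, and it is fixed by $e^{-F}$. By \eqref{eq:cov} it lies in $L_\pm$ exactly when $Q_\pm U=0$. Thus, pointwise,
\begin{equation}\label{eq:types}
\dim(\cA_+\cap\cT^*)=a,\qquad \dim(\cA_-\cap\cT^*)=b .
\end{equation}

\emph{Step 2: the splitting.}
Let $K$ be the holomorphic involution equal to $\pm1$ on $\cA_\pm$. It is skew for the pairing, so
\[
K=\begin{pmatrix}N&P\\ R&-N^*\end{pmatrix}\quad\text{on }\cT\oplus\cT^*,
\]
where $N^*$ is the transpose of $N$. Modulo $T^{0,1}M$ we have $K=i\,e^{-F}\JJ_+e^{F}$, so \eqref{eq:cov} gives $P=\frac i2\sigma$. The equation $K^2=1$ gives $NP=PN^*$ and $RN=N^*R$. In other words, $K$ commutes with $N\oplus N^*$.

Since $M$ is compact and connected, the characteristic polynomial of the holomorphic endomorphism $N$ has constant coefficients. Let $\cT'$ be the generalized eigenbundle of $N$ for the eigenvalue $-1$, and let $\cT''$ be the sum of the other generalized eigenbundles. These are holomorphic subbundles, because the projections onto them are polynomials in $N$ with constant coefficients. The involution $K$ preserves
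\[
E'=\cT'\oplus\cT'^*\qquad\text{and}\qquad E''=\cT''\oplus\cT''^* .
\]
Consequently $P=P'+P''$, $\sigma=\sigma'+\sigma''$ and $\cA_\pm=\cA_\pm'\oplus\cA_\pm''$. The summands of $\cA_\pm$ are maximal isotropic in $E'$ and $E''$.

At each point, $\ker P\subset\cT^*$ is $K$-invariant, and $K=-N^*$ on it. Hence
\[
\ker P=(\cA_+\cap\cT^*)\oplus(\cA_-\cap\cT^*),
\]
with $N^*=-1$ on the first summand and $N^*=+1$ on the second. So the first summand lies in $\cT'^*$ and the second in $\cT''^*$. Viewing $P'$ and $P''$ as maps on $\cT'^*$ and $\cT''^*$, we get
\begin{equation}\label{eq:kernels}
\ker P'=\cA_+\cap\cT^*,\qquad \ker P''=\cA_-\cap\cT^* .
\end{equation}
With \eqref{eq:types}, this proves assertion (2).

\emph{Step 3: integrability.}
By \eqref{eq:kernels}, $\cA_-'\cap\cT'^*=0$ and $\cA_+''\cap\cT''^*=0$ at every point. So $\cA'_-$ and $\cA''_+$ are the graphs of holomorphic $2$-forms
\[
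\beta'\in H^0(\wedge^2\cT'^*),\qquad \beta''\in H^0(\wedge^2\cT''^*).
\]
Keep $\cT'$ and $\cT''$ fixed, and replace $\beta$ by $\beta+\beta'+\beta''$. This does not change $\db\beta$, so Lemma \ref{closed} and Step 1 apply to the new choice. The bundles $\cA_\pm$ are transformed by $e^{-\beta'-\beta''}$, which preserves $E'$ and $E''$, and $P$ is unchanged. We now have $\cA_-'=\cT'$ and $\cA_+''=\cT''$. Therefore
\[
K|_{E'}=\begin{pmatrix}-1&P'\\0&1\end{pmatrix},\qquad
K|_{E''}=\begin{pmatrix}1&P''\\0&-1\end{pmatrix},
\]
and
\[
\cA_+=\{\tfrac12P'\xi+\xi:\xi\in\cT'^*\}\oplus\cT'',\qquad
\cA_-=\cT'\oplus\{-\tfrac12P''\eta+\eta:\eta\in\cT''^*\}.
\]
In particular $\cT''=\cA_+\cap\cT$ and $\cT'=\cA_-\cap\cT$. Both are therefore closed under the Lie bracket.

Choose local holomorphic coordinates $(u,v)$ in which $\cT'$ is spanned by the $\partial_{u_r}$ and $\cT''$ by the $\partial_{v_s}$. Involutivity of $\cA_+$ gives
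\[
\big[\partial_{v_s},\ \tfrac12P'du_r+du_r\big]=\tfrac12(\partial_{v_s}P')\,du_r\ \in\ \cA_+\cap\cT'=0 .
\]
So $\sigma'$ depends only on $u$. In the same way, $\sigma''$ depends only on $v$. Since $\sigma$ is Poisson, so are $\sigma'$ and $\sigma''$. This proves (1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{D}]
(1) Theorem \ref{C} applies, and the space
\[
H^1(M,\cT^*)=H^1(M,\cT'^*)\oplus H^1(M,\cT''^*)
\]
is one-dimensional. So a K\"ahler class lies in one summand, say the first. Its $m$-th power is nonzero in $H^m(M,\wedge^m\cT^*)$ and comes from $H^m(M,\wedge^m\cT'^*)$. Hence $\cT'$ has rank $m$, so $\cT''=0$ and $b\equiv0$. If the class lies in the second summand, then $a\equiv0$.

(2) We use a theorem of H\"oring \cite[Theorem 1.4]{Ho}: if the tangent bundle of a rationally connected projective manifold is the direct sum of two integrable subbundles, then the manifold is a product whose factors are tangent to these subbundles. Apply it to the splitting of Theorem \ref{C}. The bivectors $\sigma'$ and $\sigma''$ are pulled back from the factors by Theorem \ref{C}(1), and Theorem \ref{C}(2) gives the formula for the strata. For the converse, the factors of a Fano manifold are Fano, so the product construction in the proof of Theorem \ref{A}(4) applies.

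(3) Since $M_0\ne\emptyset$, Theorem \ref{B} shows that $M_0$ is a single stratum $M^{(k,l)}$ with $k+l=3$. By \eqref{eq:new}, all components of $M^{(2,1)}$ and $M^{(1,2)}$ have dimension at least $2$. So $(k,l)$ is $(3,0)$ or $(0,3)$, and the last assertion of Theorem \ref{B} applies.
\end{proof}

\begin{remark}
The recent preprint \cite{OA} announces a proof of the two-summand form of Beauville's splitting conjecture for compact K\"ahler manifolds. Combined with Theorem \ref{C}, it would give the product description of Corollary \ref{D}(2) on the universal cover whenever the compact manifold $(M,J_+)$ admits a K\"ahler metric. Nothing above depends on that preprint.
\end{remark}

\end{document}
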